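\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\renewcommand{\H}{\mathbb{H}}

\begin{document}
\title{Random right-angled hexagon tilings by reflection}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

When the tiles of a random tiling may vary continuously in shape, even existence is a problem: neighbors have to fit, the tiles have to fill the plane, and no location may be preferred. Kenyon \cite{Ken} took up this problem for right-angled hexagons (RAHs) in the hyperbolic plane $\H$. We show that it can be solved by choosing finitely many hexagons and reflecting the polygon which they form.

Fix an origin $0\in\H$ and let $G=\mathrm{Isom}(\H)$. Write $\Omega$ for the set of edge-to-edge tilings of $\H$ by RAHs. Two of them are close if, on a large disk about $0$, one is carried to the other by a homeomorphism near the identity. By the \emph{law} of a random hexagon we mean the law of its congruence class. A probability measure $\nu$ on $\R_+=(0,\infty)$ defines such a law $\mu(\nu)$: give three alternate sides independent $\nu$-distributed lengths.

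Theorem 1 of \cite{Ken} asserts that if $\nu$ has full support, then $\mu(\nu)$ is the law of the tiles under some invariant measure of full support on $\Omega$. We give a new proof, together with a correction: the assertion about the support is false for certain atomic $\nu$.

\begin{theorem}\label{main}
Let $\nu$ be a probability measure on $\R_+$ and let $\mu=\mu(\nu)$.
\begin{enumerate}[(a)]
\item There is a $G$-invariant probability measure $\lambda$ on $\Omega$ under which the tile at the origin, and every other tile, has law $\mu$.
\item If the absolutely continuous part of $\nu$ has full support, then $\lambda$ can be chosen to have full support.
\item There is a $\nu$ of full support for which no $\lambda$ as in (a) has full support.
\end{enumerate}
\end{theorem}

As in \cite{Ken}, ``every other tile'' refers to a tile selected by a combinatorial rule; see Section \ref{reflecting}. Parts (a) and (b) give Kenyon's full statement whenever $\nu$ has a density, as it does in both of his examples. Our construction also reaches every other $\nu$ for which the statement is true: it needs only a condition on finite polygons, and this condition is necessary (Section \ref{mixing}).

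The argument in \cite{Ken} builds an infinite tree of hexagons, conditions on the bi-infinite sequence of lengths along each boundary geodesic in order to attach another tree, and repeats this indefinitely. Reversibility is then invoked to see that the result is invariant and covers $\H$; the support is not examined. Here there is no infinite gluing, no disintegration of measures, and no covering problem. Part (a) is obtained by reflecting a single random hexagon. For (b) we reflect larger polygons with small probability, and use single hexagons to make up the rest of $\mu$.

Our measures are thus mixtures of periodic ones. Kenyon mentions families of periodic tilings, but sets them aside in favor of measures of full support. The point here is that countably many such families together do give full support. The resulting measures are not ergodic, and lack the independence along trees that his have. Neither property is part of the theorem.

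The tools are classical. Enclosing a compact set in a convex union of right-angled tiles, and reflecting in its sides, is Scott's idea \cite{Sco}. The invariant measure on a periodic orbit is used for packings by Bowen and Radin \cite{BR}, and Bowen \cite{Bow} proved that periodic measures are dense for circle packings of $\H$. Raimbault \cite{Rai} uses both devices to construct invariant random subgroups of a fixed reflection group. Lemma \ref{order} is the usual ordering of Coxeter chambers by length, and Section \ref{densities} adapts the density-point proof of Steinhaus's theorem on sumsets.

\section{Hexagons and patches}

\subsection{Hexagons}\label{hexagons}

Let $\ell_1,\dots,\ell_6$ be the side lengths of a RAH, in either cyclic order. We use the following standard facts \cite[\S2.4]{Bus}. Each $(\ell_1,\ell_3,\ell_5)\in\R_+^3$ occurs for exactly one RAH up to isometry, and
\begin{equation}\label{cos}
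\cosh\ell_5=\sinh\ell_1\cosh\ell_2\sinh\ell_3-\cosh\ell_1\cosh\ell_3 .
\end{equation}
This can be solved smoothly for $\ell_2$ or for $\ell_5$. So $(\ell_1,\ell_2,\ell_3)$ is a second system of smooth coordinates for RAHs, ranging over an open subset of $\R_+^3$. By Gauss--Bonnet every RAH has area $\pi$.

\subsection{Patches}

A \emph{patch} is a compact convex polygon tiled edge-to-edge by finitely many RAHs. Its corners are necessarily right angles.

In a tiling $T\in\Omega$ four tiles meet at each vertex, so the edges join up into a locally finite family of complete geodesics, the \emph{lines} of $T$. Each tile is the intersection of six half-planes bounded by lines, so any two tiles are separated by a line.

\begin{lemma}\label{hull}
Every closed disk $D$ lies in a patch made of tiles of $T$.
\end{lemma}

\begin{proof}
For each line missing $D$ take the closed half-plane containing $D$. The intersection of these is a convex union of tiles. Any two of its tiles are separated by one of the finitely many lines meeting $D$, so it has finitely many tiles.
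\end{proof}

\begin{lemma}\label{order}
The tiles of a patch $P$ of $T$ can be listed as $H_1,\dots,H_n$, with $H_1$ prescribed, so that each later tile meets the union of its predecessors in one side or in two adjacent sides. In the second case the other three tiles at the vertex between these sides are all predecessors.
\end{lemma}

\begin{proof}
Sort the tiles $K$ of $P$ by the number $d(K)$ of lines separating $K$ from $H_1$. Call a side of $K$ a \emph{back side} if it lies on such a line. Crossing a back side lowers $d$ by one and, by convexity, does not leave $P$. Crossing any other side raises $d$ by one.

Each $K\ne H_1$ has a back side. Since the angles of $K$ are right, a point beyond the line of a side has its nearest point of $K$ on that side. Applying this to an interior point of $H_1$, we see that the back sides of $K$ have a common point. So there is one back side, or two adjacent ones.

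Around a vertex, $d$ takes the values $j,j+1,j+2,j+1$ for some $j$. Hence no predecessor of $K$ contains a vertex of $K$ that is on no back side, and $K$ is the last of the four tiles at a vertex that is on two.
\end{proof}

Following such a list, we can color the edges of $P$ \emph{odd} and \emph{even}, alternately around each tile. Indeed, if two sides of a tile are already colored, the three earlier tiles between them force their colors to differ. We fix such a coloring, and give odd numbers to odd sides.

\section{Tiling}

\subsection{Reflecting}\label{reflecting}

Poincar\'e's theorem \cite[\S7.1]{Rat} says that the reflections in the sides of a compact convex right-angled polygon generate a discrete group having that polygon as a fundamental domain. Let $\Gamma$ be this group for a patch $P$ with $n$ tiles. The images of these tiles under $\Gamma$ form a tiling $T_P$. It is edge-to-edge, since along the boundary of a copy of $P$ each tile faces its own mirror image.

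The group $G$ is unimodular and $\Gamma$ is cocompact, so Haar measure induces a $G$-invariant probability measure on $\Gamma\backslash G$. Let $\lambda_P$ be its image under $\Gamma g\mapsto g^{-1}T_P$. In words, we view $T_P$ from a uniform point of $P$, in a uniform orthonormal frame. Then:
\begin{itemize}
\item $\lambda_P$ is $G$-invariant;
\item $\lambda_P(U)>0$ for every open set $U$ containing $T_P$;
\item the tile at the origin is a copy of a uniformly chosen tile of $P$, because all tiles have the same area.
\end{itemize}

The last property holds for every other tile too. To select a tile, number the sides of the tile at the origin in one of the $12$ cyclic ways, at random, and follow a fixed list of instructions ``cross side $i$''. At each crossing, number the new tile as one would the mirror image of the old. An instruction is an involution on numbered tiles which commutes with $\Gamma$, so it permutes their $12n$ orbits. The initial orbit is uniform, and hence so is the final one. Thus the whole tiling has the same law around the selected tile as around the initial one.

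A single hexagon $H$ is a patch, and $\lambda=\int\lambda_H\,d\mu(H)$ proves Theorem \ref{main}(a).

\subsection{Flexing}\label{flexing}

Let $P$ be a patch of $T$, with $v$ vertices in all. Let $M\subset\H^v$ be the set of small displacements $Q$ of these vertices which keep the tiles of $P$ right-angled. Cut the tiles of $T$ into triangles and extend the displacement affinely over each triangle in the Klein model, fixing the other vertices. This gives a homeomorphism near the identity taking $P$ to $Q$. The angles along the boundary remain $\pi/2$ or $\pi$, so $Q$ is again a patch.

It follows from this and Lemma \ref{hull} that, for any open set $U\ni T$, we can take $P$ so large and $M$ so small that
\begin{equation}\label{inU}
\text{every tiling containing some $Q\in M$, in particular $T_Q$, lies in $U$.}
\end{equation}
It also follows that $\Omega$ has a countable base: prescribe the combinatorial type of a patch, and a rational disk for each of its vertices.

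\begin{lemma}\label{chart}
Near $P$ the set $M$ is a smooth submanifold of $\H^v$. The three odd side lengths of any one tile are part of a system of local coordinates on it.
\end{lemma}

\begin{proof}
Lay the tiles down in the order of Lemma \ref{order}, starting with the given one. For $H_1$ choose a position (a vertex and a direction) and the three odd lengths. For $k>1$, number the sides of $H_k$ so that those already laid are among sides $1$ and $2$. If both are laid, they meet at a right angle, because the other three angles at that vertex are right. Choose $\ell_3$, and also $\ell_1$ or $\ell_2$ if that side is new. By Section \ref{hexagons}, each choice near the original values determines $H_k$, smoothly in the data. Its remaining vertices are new, so there is nothing else to match.

Let $t_k$ denote the parameters chosen for $H_k$. The map from $(t_1,\dots,t_n)$ to $\H^v$ is smooth and parametrizes $M$ near $P$. It has a smooth left inverse, since the parameters can be read off from the vertices. So it is a chart.
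\end{proof}

Shrink $M$ so that it is relatively compact in each of these $n$ charts, and give it the volume induced from $\H^v$.

\subsection{Mixing}\label{mixing}

Consider the following condition on $\mu$.
\begin{itemize}
\item[$(*)$] For each nonempty open $U\subset\Omega$ there are a constant $C$ and a random patch $Q$, of fixed combinatorial type, such that $T_Q\in U$ and the law of each tile of $Q$ is at most $C\mu$.
\end{itemize}
Suppose that it holds. Under the averaged measure $\mathbb E\lambda_Q$ the tiles have a law $\mu'\le C\mu$, so $\rho=\mu-\mu'/C$ is a nonnegative measure. Put
$$\lambda_U=\frac1C\,\mathbb E\lambda_Q+\int\lambda_H\,d\rho(H).$$
This is an invariant probability measure, its tiles have law $\mu'/C+\rho=\mu$, and $\lambda_U(U)>0$. If the nonempty open sets $U_1,U_2,\dots$ form a base, then $\lambda=\sum_j2^{-j}\lambda_{U_j}$ is as in (a) and has full support.

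To prove (b) we verify $(*)$. Given $U$, take $M$ as in (\ref{inU}). Let $f$ be the density of the absolutely continuous part of $\nu$, and call $Q\in M$ \emph{good} if $f>0$ at the length of each of its odd edges. The good patches have positive volume. When $f>0$ almost everywhere this is immediate, since by Lemma \ref{chart} almost every patch is good. Other $f$ are treated in Section \ref{densities}.

Hence for some $\delta>0$ the patches with $f\ge\delta$ at all odd lengths have positive volume. Choose $Q$ uniformly among them. By Lemma \ref{chart}, the triple $(\ell_1,\ell_3,\ell_5)$ of each tile has a density bounded by a constant $b$. This density vanishes unless $f(\ell_1)f(\ell_3)f(\ell_5)\ge\delta^3$. So $(*)$ holds with $C=b/\delta^3$, and (b) follows. \qed
\medskip

For any $\nu$, condition $(*)$ is also necessary. Suppose that $\lambda$ is as in (a) and has full support. Take $M$ as in (\ref{inU}), so small that each tile keeps some fixed point of $\H$ in its interior. The tilings containing a patch $Q\in M$ form a neighborhood $V$ of $T$. By invariance the tile at any fixed point has law $\mu$. So conditioning $\lambda$ on $V$ gives a random patch satisfying $(*)$, with $C=1/\lambda(V)$.

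\subsection{Densities with zeros}\label{densities}

We now check that the good patches have positive volume assuming only, as in (b), that $A=\{f>0\}$ meets every interval in positive measure. The Lebesgue density points of $A$ are then dense in $\R_+$.

Fix one chart $(t_1,\dots,t_n)$ from Lemma \ref{chart}. The tile $H_k$ depends only on $t_1,\dots,t_k$, and the length of each of its new odd sides has nonzero derivative in some coordinate of $t_k$. Indeed, this length either is itself a coordinate or is $\ell_5$. In the latter case (\ref{cos}) reads $\cosh\ell_5=\alpha\sinh\ell_3-\beta\cosh\ell_3$ with $\beta>0$, which forces $\alpha>\beta$ and hence $\partial\ell_5/\partial\ell_3>0$.

Start with a product of open boxes $B_1\times\dots\times B_n\subset M$. For $k=n,n-1,\dots,1$ in turn, we shrink $B_1,\dots,B_{k-1}$ so that, whatever $t_1,\dots,t_{k-1}$ are chosen in them, a set of $t_k\in B_k$ of positive measure puts all the new odd lengths of $H_k$ in $A$. Subsequent steps preserve this property, so Fubini's theorem then finishes the proof.

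At step $k$, the three odd lengths of $H_k$ define an open map on $M$, by Lemma \ref{chart}. So all three are density points of $A$ for some $s\in B_1\times\dots\times B_{k-1}$ and $\tau\in B_k$. Let $r$ be small, fix any $s'$ within $r$ of $s$, and take $t_k$ uniform in the cube of side $r$ centered at $\tau$. A new odd length whose value at $(s,\tau)$ is $a$ now lies within $cr$ of $a$, and has density at most $c/r$, for a constant $c$ independent of $r$ and $s'$. It misses $A$ with probability at most
$$\frac cr\,\bigl|[a-cr,a+cr]\setminus A\bigr|,$$
which is less than $1/3$ for small $r$. There are at most three such lengths. It therefore suffices to shrink the earlier boxes so that their product lies within $r$ of $s$. \qed

\section{A counterexample}

We prove Theorem \ref{main}(c). Choose one point in each rational interval of $\R_+$ in turn, keeping the numbers $\cosh a$, for the chosen points $a$, algebraically independent over $\Q$. This is possible because each step excludes only countably many values. Let $S$ be the resulting dense set, and let $\nu$ be carried by $S$, with an atom at each of its points. Then $\nu$ has full support.

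Suppose that $\ell_1,\ell_3,\ell_5\in S$, and let $x,y,z$ be their hyperbolic cosines, which need not be distinct. By (\ref{cos}),
$$\cosh^2\ell_2=\frac{(xy+z)^2}{(x^2-1)(y^2-1)}.$$
Regard this as a rational function of the indeterminates $u=\cosh a$, $a\in S$. The numerator has positive coefficients, so the order of the pole along $u=1$ is the number of times $u$ occurs in the pair $x,y$. As there is a pole, $\ell_2\notin S$. Moreover $\ell_2$ determines $\ell_1,\ell_3$ up to order, and then $\ell_5$ by (\ref{cos}). The same reasoning applies to $\ell_4$ and $\ell_6$. So two hexagons of this kind are congruent if they share a side whose length is not in $S$.

If $\lambda$ is as in (a), then almost surely all tiles are of this kind, by invariance applied to a countable dense set of points. Of two adjacent sides of a tile, one has length outside $S$. Hence almost surely \emph{two of the four tiles at every vertex are congruent}.

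Now take four pairwise noncongruent RAHs with the same $\ell_1$ and $\ell_2$, as we may by varying $\ell_3$. Placed in the four quadrants at a point, they form a patch $P$. Every tiling near $T_P$ has four pairwise noncongruent tiles at a vertex, so $T_P$ is not in the support of $\lambda$. \qed
\medskip

\noindent{\bf Question.} Is there an explicit description of the singular measures $\nu$ for which $\mu(\nu)$ satisfies $(*)$?

\section{Other polygons}

Right-angled $m$-gons, $m\ge5$, all have area $(m-4)\pi/2$. Any $m-3$ consecutive side lengths are local coordinates for them: draw these sides, raise perpendiculars at the two ends, and close up with their common perpendicular. Since $m-3\ge2$, two adjacent sides can still be prescribed. So Lemma \ref{chart} holds with these coordinates in place of the odd lengths, and no coloring is needed. Lemmas \ref{hull} and \ref{order} and the reflection construction are unchanged.

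Let $\mu$ be a law on right-angled $m$-gons with an almost everywhere positive density. Choosing $Q$ uniformly among the patches in $M$ where this density is at least $\delta$ at every tile, we obtain $(*)$ as before. Hence $\mu$ is the law of the tiles under an invariant measure of full support on tilings by right-angled $m$-gons. This includes the pentagon measure of \cite[\S4]{Ken}, and the case $m>6$ anticipated there.

\end{document}
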